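\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal allocation of C-band quantum traffic coexisting with arbitrary O-band classical traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharing a fiber with classical traffic exposes quantum signals to spontaneous Raman scattering (SpRS). Recent measurements produced a source-independent model of the mean SpRS counts, which identifies the quietest C-band channel for a steady source at 1310~nm. This work extends source independence from counts to communication rates, and solves the allocation problem for traffic whose power, spectrum and modulation change arbitrarily over time.
For a link using $m$ out of $J$ channels, we prove that the largest entanglement or secret-key rate that can be guaranteed equals the rate of the worst steady spectrum, evaluated as if that spectrum were known in advance. The result holds for every Raman profile and attenuation profile, and for noise correlated in time and frequency.
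For one quantum channel and flat attenuation, the optimal allocation solves a linear program. It is in general a random hopping pattern, which can tolerate strictly more classical power than every fixed channel. We also obtain the exact launch power below which a positive rate is guaranteed. All results are analytical and asymptotic in the transmission time.
\end{abstract}

\section{Introduction}

Quantum networks distribute entanglement in order to teleport states, generate secret keys and connect processors. At metropolitan scale, they will have to do so on fibers that already carry data. A natural arrangement gives the low-loss \textit{C-band} to the quantum signal and the \textit{O-band} to the classical one. The two bands remain coupled by spontaneous Raman scattering (SpRS), which turns some classical photons into in-band noise.

This arrangement was characterized by d'Avossa \textit{et al.} \cite{Dav26}. They showed that the SpRS counts of three sources at 1310~nm follow one spectral profile, scaled by launch power and effective length. The minimum of the profile, near 1535~nm, is then taken as the optimal quantum channel. Later work confirmed the model on deployed fiber and refined the profile \cite{CalRaman26,CalLink26}.

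Two questions remain. First, the model predicts a mean count, whereas the achievable rate depends on the whole quantum channel. Modulated or bursty traffic produces noise that is neither stationary nor independent from mode to mode. Second, the minimum lies at a fixed frequency \textit{shift} from the classical carrier. It therefore moves when the transceiver drifts, when it is replaced, or when the load moves between wavelengths.

Existing wavelength optimizations treat the classical signals as steady and known, and evaluate noise or the performance of a given protocol \cite{Tho23,Bah18,Zis26,Jha26}. Dynamic traffic has been handled through learned predictors \cite{Niu19} and statistical load models \cite{Cha26}. These approaches do not determine the best rate that can be promised against all traffic. For jammed bosonic channels, the related coding theorems concern the transmission of classical data \cite{NoS25,Jam26}.

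In this work, we determine that rate for entanglement and for secret key. The answer involves the classical traffic only through its mean SpRS counts, which are the quantities predicted by \cite{Dav26}. We give a scheme that attains it, and we prove that no other scheme does better, even with advance knowledge of the traffic. The rule of \cite{Dav26} turns out to be optimal when the source wavelength is tightly controlled. For wider tolerances, hopping can outperform every fixed channel.

\section{Raman Scattering Model}

A classical line of power $P_o$ at wavelength $\lambda_o$ generates, within a bandwidth $\Delta\lambda$ around $\lambda_c$, the SpRS power \cite{Dav26}
\begin{equation}
\beta(\lambda_o,\lambda_c)P_o\,\Delta\lambda\,L_{\rm eff},\qquad
L_{\rm eff}=\frac{e^{-\alpha_cL}-e^{-\alpha_oL}}{\alpha_o-\alpha_c},
\label{eq:power}
\end{equation}
where $\beta$ is the Raman coefficient, $L$ the fiber length, and $\alpha_o,\alpha_c$ the attenuation coefficients.

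Consider $J$ channels in the C-band. Channel $j$ has wavelength $\lambda_j$, attenuation $\alpha_j$ and transmissivity $\tau_j=e^{-\alpha_jL}$. Counting two polarizations, Eq.~\eqref{eq:power} says that a unit of power at frequency $f$ adds
\begin{equation}
A_j(f)=\rho_j(f)L_{\rm eff},\qquad \rho_j=\beta\lambda_j^3/(2hc^2),
\end{equation}
photons to each mode of channel $j$. A classical power spectrum is a finite measure $\mu$ on a compact window $W$, and it adds
\begin{equation}
\nu_j(\mu)=\int_W A_j(f)\,d\mu(f)
\label{eq:nu}
\end{equation}
photons per mode. We only require $A_j$ to be continuous and non-negative, so any measured profile can be used.

To go beyond the mean, we divide time into frames $t=1,\dots,F$, each containing $\ell$ modes per channel. For a given classical waveform, the weak quantum field propagates linearly and couples to thermal phonons \cite{DrC01}. We accordingly describe the fiber as a phase-insensitive Gaussian channel,
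\begin{equation}
\hat b=T\hat a_{\rm in}+\hat z,\qquad N_{rs}=\langle \hat z_s^\dagger \hat z_r\rangle ,
\label{eq:channel}
\end{equation}
where $\hat z$ has zero mean, $N\ge0$ and $N\ge TT^\dagger-I$. We call the pair $(T,N)$ the \textit{traffic}. The matrix $T$ is block diagonal, with one $\ell\times\ell$ block $T_{j,t}$ per channel and frame. The matrix $N$ has diagonal blocks $N_{j,t}$ and may correlate any two modes. We assume the operator-norm bounds $\|T\|,\|N\|\le K$, with $K$ independent of $F$, which express a finite classical peak power.

Each frame is summarized by the vector $x_t=(\theta_{j,t},s_{j,t},\nu_{j,t})_{j\le J}$, where
\begin{equation}
\theta_{j,t}=\frac{\tr T_{j,t}}{\ell},\quad
s_{j,t}=\frac{\tr T_{j,t}T_{j,t}^\dagger}{\ell},\quad
\nu_{j,t}=\frac{\tr N_{j,t}}{\ell}.
\end{equation}
The receiver removes the common phase of each block, so that $\theta_{j,t}\ge0$. Every frame satisfies the convex constraints $\theta^2\le s\le1+\nu$ and $\nu\ge0$. We consider two classes of traffic.

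In the \textit{general model}, all $x_t$ lie in a given compact convex set $\mathcal X$ obeying these constraints. This model includes cross-phase modulation and stimulated Raman gain within each block.

In the \textit{Raman model}, the only impairments are those of Eq.~\eqref{eq:power}:
\begin{equation}
T_{j,t}=\sqrt{\tau_j}\,I,\qquad \nu_{j,t}=\nu_j(\mu_t),\qquad \mu_t\in\mathcal P .
\label{eq:raman}
\end{equation}
Here $\mu_t$ is the spectrum averaged over frame $t$, and $\mathcal P$ is a weakly compact convex set of allowed spectra.\footnote{Phonons at different positions and frequencies are uncorrelated. Cross terms between classical frequencies therefore affect only the off-diagonal entries of $N$ in the frequency basis, which is why the trace follows Eq.~\eqref{eq:nu} for modulated signals too. Edge effects between frames are neglected.} We write $x(\mu)$ for the corresponding frame vector, and $\mathcal X=\{x(\mu):\mu\in\mathcal P\}$.

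Every $(T,N)$ meeting these conditions is admissible. In particular, the Raman model contains the \textit{steady} traffic of spectrum $\mu$, for which $N$ is diagonal with entries $\nu_j(\mu)$; we take $K$ large enough to include it. Steady traffic yields the memoryless thermal-loss channels normally used in coexistence studies.

\section{Link setup}

Before each frame, Alice and Bob select at most $m$ of the $J$ channels. In every selected mode, Alice sends one half of a two-mode squeezed vacuum with mean photon number $E>0$, as emitted by a down-conversion source. She keeps the other half. Both parties can store modes and use local operations and classical communication (LOCC).

After frame $t$, they learn $x_t$. In the Raman model, this only requires tapping the classical spectrum and applying Eq.~\eqref{eq:nu}. They know nothing about later frames. The traffic is arbitrary, but does not depend on their random choices.

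The task is to produce either ebits or secret bits, and all statements apply to both. Secrecy is required against an eavesdropper who holds a purification of the state and every public message. Errors are measured in trace distance. A rate $R$ is \textit{guaranteed} if, for every $\epsilon>0$ and all large $F$, one protocol outputs $\lfloor R\ell F\rfloor$ bits with error at most $\epsilon$ for every admissible traffic. The supremum of such rates is $R^\star$.

The benchmark is a link with known, constant parameters $x$. Let $\sigma_j(x)$ be the zero-mean two-mode Gaussian state whose only non-zero second moments, up to conjugation, are
\begin{equation}
\begin{gathered}
\langle \hat a^\dagger\hat a\rangle=E,\qquad
\langle \hat b^\dagger\hat b\rangle=Es_j+\nu_j,\\
\langle \hat a\hat b\rangle=\sqrt{E(E+1)}\,\theta_j .
\end{gathered}
\label{eq:sigma}
\end{equation}
This is the pair delivered by a memoryless channel with transmissivity $\theta_j^2$ and added noise $\nu_j+E(s_j-\theta_j^2)$.

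The \textit{steady rate} $V(x)$ is the supremum of all $R$ with the following property. For every $\epsilon>0$, there are integers $n\ge1$ and $0\le n_j\le n$, with $\sum_jn_j\le mn$, and an LOCC protocol that turns
\begin{equation}
\textstyle\bigotimes_j\sigma_j(x)^{\otimes n_j}
\label{eq:stock}
\end{equation}
into $q\ge nR$ bits with error at most $\epsilon$. Thus $V$ already includes the best choice of channels and the best joint processing. For one thermal-loss channel with transmissivity $\tau$ and added noise $\nu$, we denote it by $D(\tau,\nu)$. This function is non-increasing in $\nu$, since Bob can add noise locally.

We treat the two tasks together by means of private states \cite{HHHO09}. A key protocol with small error can be run coherently so that its output is close to a private state. This is a state that becomes $q$ Bell pairs, in product with the other local registers, under a unitary controlled by the key bits. We call this unitary the \textit{untwisting}; it is only used in the analysis, and it is the identity for ebits. The \textit{failure probability} of a protocol is the probability that, after untwisting, its output fails the projection onto $q$ ideal Bell pairs.

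\section{Signals scrambling}

The stored pairs are neither identical nor independent, so a protocol designed for Eq.~\eqref{eq:stock} cannot be applied to them directly. This section removes the obstacle in two stages, both performed after transmission.

By Eq.~\eqref{eq:channel}, the stored state is Gaussian with zero mean. Alice's modes are thermal and uncorrelated among themselves. The other non-zero moments are $C_{rs}=\langle\hat b_r\hat a_s\rangle$ and $G_{rs}=\langle\hat b_s^\dagger\hat b_r\rangle$, where
\begin{equation}
C=\sqrt{E(E+1)}\,T,\qquad G=E\,TT^\dagger+N ,
\end{equation}
restricted to the selected modes. Both norms are at most $K'=(E+1)K+EK^2$.

Divide the pairs into disjoint \textit{pools}. For each pool, independently, draw the unitary $U=\Pi H\Sigma$. Here $\Sigma$ is a diagonal matrix of uniform random signs, $H$ is the discrete Fourier transform, and $\Pi$ is a uniform random permutation. Bob applies the interferometer $U$ and Alice applies its complex conjugate. Alice's marginal is unchanged, while $C$ and $G$ are conjugated by the direct sum of these unitaries.

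\begin{lemma}\label{lem:scramble}
Suppose that every pool has at least $M\ge2$ pairs. Let $X$ be $C$ or $G$, and let $X'$ be the matrix after scrambling. For a fixed position $r$, let $\bar X$ be the mean diagonal entry of $X$ over the pool of $r$. Then, for any fixed $s\ne r$,
\begin{equation}
\mathbb E|X'_{rr}-\bar X|^2\le\frac{2K'^2}{M},\qquad
\mathbb E|X'_{rs}|^2\le\frac{K'^2}{M-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let the pool of $r$ have size $M_0$ and signs $d_p$. Given the permutation, there are phases $\omega_{pq}$ such that
\begin{equation*}
X'_{rr}=\bar X+\frac1{M_0}\sum_{p<q}d_pd_q(\omega_{pq}X_{pq}+\bar\omega_{pq}X_{qp}),
\end{equation*}
where $p,q$ run over the pool. The products $d_pd_q$ are orthonormal random variables. The mean square of the last term is therefore at most $2M_0^{-2}\sum_{p,q}|X_{pq}|^2\le2K'^2/M_0$.

For the second bound, condition on all signs and on the index sent to position $r$. The corresponding row has squared norm at most $K'^2$. The index sent to position $s$ is uniform over at least $M-1$ values, which gives the claim.
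\end{proof}

Hence any fixed number of scrambled pairs behaves like a product of steady pairs. The whole collection need not be close to a product state. Running many copies of a fixed protocol thus leaves a small fraction of faulty outputs, with arbitrary correlations. The next lemma removes them by standard arguments \cite{BDSW96,HHHLO08,BoF10}. We write $h_2$ for the binary entropy and take logarithms in base two.

\begin{lemma}\label{lem:clean}
Let $Q$ qubit pairs be in any joint state. Suppose that, after an untwisting in the key task, the expected fraction of pairs failing the Bell projection is at most $\epsilon\le1/4$. Then a protocol depending only on $Q$ and $\epsilon$ outputs at least
\begin{equation}
Q\left[1-2h_2(\sqrt\epsilon)\right]-3\log(1/\epsilon)-O(1)
\end{equation}
bits with error $O(\epsilon^{1/4})$. The constants are universal.
\end{lemma}

\begin{proof}
The Bell basis labels the pairs by a bit-error pattern and a phase-error pattern. By Markov's inequality, at most $\sqrt\epsilon\,Q$ pairs are faulty with probability at least $1-\sqrt\epsilon$. Projecting a purification onto this event changes it by at most $\epsilon^{1/4}$ in trace distance. We may thus assume that each pattern lies in a known set of size at most $2^{\eta}$, with $\eta=Qh_2(\sqrt\epsilon)$.

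For ebits, a bilateral Pauli twirl makes the patterns classical. Each round of hashing \cite{BDSW96} consumes one pair and eliminates any given wrong candidate with probability $1/2$. After $\lceil2\eta+\log(1/\epsilon)\rceil$ rounds, the remaining errors are identified except with probability $\epsilon$.

For key, both parties measure in the computational basis. The untwisting does not change the joint state of the outcomes and the eavesdropper, so we analyze the untwisted state. A two-universal hash of $\lceil\eta+\log(1/\epsilon)\rceil$ bits lets Bob correct his string, except with probability $\epsilon$.

Decompose the purification by phase pattern as $|\psi\rangle=\sum_e|\psi_e\rangle$. The terms are orthogonal and number at most $2^\eta$, so
$|\psi\rangle\langle\psi|\le2^\eta\sum_e|\psi_e\rangle\langle\psi_e|$.
Each $|\psi_e\rangle$ is invariant, up to a sign, under flipping both qubits of any pair. In that state, Alice's string is therefore uniform and independent of the eavesdropper. It follows that its conditional min-entropy in $|\psi\rangle$ is at least $Q-\eta$.

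The leftover hash lemma, which also holds for infinite-dimensional side information \cite{BFS16}, extracts this amount with error $O(\epsilon)$, less the disclosed bits and $2\log(1/\epsilon)+O(1)$ further bits.
\end{proof}

\section{Guaranteed rate and optimal allocation}

Scrambling replaces the noise of a pool by its average. What remains is to select channels before the noise is known. The main result shows that this uncertainty does not reduce the guaranteed rate.

\begin{theorem}\label{th:main}
Fix any $\ell\ge1$ and $1\le m\le J$.

(a) In the general model, $R^\star\ge\inf_{x\in\mathcal X}V(x)$.

(b) In the Raman model,
\begin{equation}
R^\star=\inf_{\mu\in\mathcal P}V\big(x(\mu)\big).
\label{eq:main}
\end{equation}
The value is the same if the users know the entire traffic in advance.

(c) Statement (b) also holds when Alice may send arbitrary states, chosen adaptively and without an energy bound. In that case $V$ is replaced by $V_\infty$, the two-way capacity of the steady link with $m$ selectable channels.
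\end{theorem}

\begin{proof}
For (a), fix $0<R<\inf_{\mathcal X}V$ and a small $\epsilon>0$. All $o(1)$ terms refer to $F\to\infty$ and are uniform over admissible traffic.

\textit{Step 1: a finite library.} For each $x\in\mathcal X$, choose a protocol on the state in Eq.~\eqref{eq:stock}, with $q\ge nR$ and failure probability at most $\epsilon$. A Gaussian state of finitely many modes is trace-norm continuous in its second moments \cite{Bit25}. Hence there is $d_x>0$ such that the failure probability stays below $2\epsilon$ when each entry of $C$ and $G$ changes by at most $d_x$. Choose $r_x>0$ so that moving $x$ by $2r_x$ in Euclidean norm changes each moment in Eq.~\eqref{eq:sigma} by at most $d_x/2$.

Finitely many open balls, with centers $x^k$ and radii $r_k=r_{x^k}$, cover $\mathcal X$. Let $k=1,\dots,k_0$ label them, and let $\varphi_k$ be a continuous partition of unity subordinate to this cover. Denote the parameters of protocol $k$ by $n^k,n^k_j,q_k$, and put $w^k_j=n^k_j/n^k$.

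The vector $w^k$ lies in the polytope $\{w\in[0,1]^J:\sum_jw_j\le m\}$, whose vertices are the indicators of sets of at most $m$ channels. There is therefore a random such set that contains each channel $j$ with probability $w^k_j$.

\textit{Step 2: the schedule.} We use the calibrated forecaster of Kakade and Foster \cite{KaF08}. Before frame $t$, it produces a forecast $p_t\in\mathcal X$. Define
\begin{equation*}
e_k(t)=\sum_{i\le t}\varphi_k(p_i)(x_i-p_i),\quad
g_t(p)=\sum_k\varphi_k(p)\,e_k(t-1).
\end{equation*}
By Brouwer's theorem, the map sending $p$ to the projection of $p+g_t(p)$ onto $\mathcal X$ has a fixed point. Take it as $p_t$, according to a fixed rule. Then $\langle g_t(p_t),x-p_t\rangle\le0$ for all $x\in\mathcal X$. If $\Delta$ is the diameter of $\mathcal X$, this gives
\begin{align*}
\sum_k\|e_k(t)\|^2&\le\sum_k\|e_k(t-1)\|^2\\
&\quad+2\langle g_t(p_t),x_t-p_t\rangle+\Delta^2\\
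&\le\sum_k\|e_k(t-1)\|^2+\Delta^2 .
\end{align*}
Consequently, for every traffic and every $k$,
\begin{equation}
\|e_k(F)\|\le\Delta\sqrt F .
\label{eq:calib}
\end{equation}
In frame $t$, the users draw label $k$ with probability $\varphi_k(p_t)$. They then draw a set of channels with marginals $w^k$ and transmit on it.

\textit{Step 3: the pools.} Pool $(k,j)$ collects the pairs sent on channel $j$ in frames with label $k$. Let $I_t$ indicate that frame $t$ contributes to it. The forecasts depend only on the traffic, so the $I_t$ are independent, with means $w^k_j\varphi_k(p_t)$.

Put $F_k=\sum_t\varphi_k(p_t)$. Then $\mathbb E\sum_tI_t=w^k_jF_k$. Moreover, $\|p_t-x^k\|<r_k$ whenever $\varphi_k(p_t)>0$. Eq.~\eqref{eq:calib} therefore gives
\begin{equation}
\Big\|\mathbb E\sum_tI_t(x_t-x^k)\Big\|\le w^k_j\big(\Delta\sqrt F+r_kF_k\big).
\end{equation}
Both sums have variance $O(F)$. By Chebyshev's inequality, with probability $1-o(1)$ they are within $F^{2/3}$ of their means for all pools at once. We condition on a schedule for which this holds.

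Call label $k$ \textit{active} if $F_k\ge F^{3/4}$. For active $k$ and $w^k_j>0$, pool $(k,j)$ contains $w^k_jF_k(1+o(1))$ frames. The average of $x_t$ over these frames is within $r_k+o(1)\le2r_k$ of $x^k$. The moments in Eq.~\eqref{eq:sigma} are linear in $x$. Hence the mean diagonal entries of $C$ and $G$ over the pool are within $d_{x^k}/2$ of those of $\sigma_j(x^k)$.

\textit{Step 4: distillation.} The users scramble the pools of the active labels. For each active $k$, they run
\begin{equation*}
B_k=\lfloor(1-\epsilon)\ell F_k/n^k\rfloor
\end{equation*}
copies of protocol $k$ on disjoint, fixed positions. For large $F$, each pool contains the required $B_kn^k_j$ pairs.

Each copy involves a bounded number of modes, while the pool sizes diverge. By Lemma~\ref{lem:scramble} and Step 3, all its input moments are within $d_{x^k}$ of the ideal ones with probability $1-o(1)$. Its failure probability is thus at most $2\epsilon+o(1)\le3\epsilon$. The total number of output pairs is
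\begin{equation*}
Q=\sum_{k\ \rm active}B_kq_k\ge(1-\epsilon)R\ell\,(F-k_0F^{3/4})-\sum_kq_k .
\end{equation*}
The untwistings of different copies act on disjoint registers, and their product is again an untwisting. Lemma~\ref{lem:clean} applies with $3\epsilon$. It yields the rate $(1-\epsilon)[1-2h_2(\sqrt{3\epsilon})]R-o(1)$ with error $O(\epsilon^{1/4})+o(1)$. Since $\epsilon$ is arbitrary, (a) follows.

\textit{Step 5: converse.} Let $R$ be guaranteed in the Raman model, possibly with advance knowledge. Fix $\mu\in\mathcal P$ and apply the protocol to the steady traffic of spectrum $\mu$. Put $n_0=\ell F$. The protocol consumes $u_j\in[0,n_0]$ copies of $\sigma_j(x(\mu))$, with $\sum_ju_j\le mn_0$. These numbers may be random, because channels may be selected adaptively.

Run $B$ independent copies of the protocol from a fixed stock of
\begin{equation*}
n_j=\lceil B(\mathbb Eu_j+\delta n_0)\rceil
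\end{equation*}
pairs of type $j$. By Chebyshev's inequality, the stock runs out with probability at most $J/(4B\delta^2)$. It has the form of Eq.~\eqref{eq:stock} with $n=\lceil Bn_0(1+J\delta)\rceil+J$.

If one copy has error $\epsilon'$, we obtain $B\lfloor Rn_0\rfloor$ bits with error at most $B\epsilon'+J/(4B\delta^2)$. Choose, in order, $\delta$ small, $B$ large, $\epsilon'$ small and $F$ large. This proves $R\le V(x(\mu))$, and with (a) it proves (b).

\textit{Step 6: arbitrary inputs.} The upper bound in (c) holds because steady traffic is admissible. For the lower bound, fix $x=x(\mu)$ and take a finite protocol for the steady link, with rate close to $V_\infty(x)$ and small error.

Replace each use of channel $j$ by continuous-variable teleportation through $\sigma_j(x)$ with gain $\sqrt{\tau_j}$ \cite{PLOB17}. The teleported mode has noise operator $\hat b-\sqrt{\tau_j}\,\hat a^\dagger$. By Eq.~\eqref{eq:sigma}, it sees the thermal-loss channel with transmissivity $\tau_j$ and added noise
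\begin{equation*}
\nu_j+\tau_j\big(\sqrt{E+1}-\sqrt E\big)^2 .
\end{equation*}
As $E\to\infty$, these channels converge strongly to the original ones, so the output of any fixed finite adaptive protocol converges in trace norm \cite{Wil18}.

Choose a large finite $E$ and apply the stock construction of Step 5. This gives a library protocol for $x$, with its own value of $E$. The finite cover retains finitely many values $E_k$. Steps 2--4 now apply when frames with label $k$ use $E_k$, because $E$ is constant within each pool.
\end{proof}

Taking $\mathcal P=\{\mu\}$ gives source independence at the level of rates. Every source with frame spectrum $\mu$ supports at least the steady rate, whatever its modulation format, burst structure or noise correlations.

Part (a) also accounts for cross-phase modulation. Suppose that a block is $\sqrt{\tau}$ times a diagonal matrix of phases with empirical variance $\varsigma^2$. The inequality $\cos y\ge1-y^2/2$, applied to phase differences, gives $\theta^2\ge\tau(1-\varsigma^2)$. The additional noise in Eq.~\eqref{eq:sigma} is then at most $E\tau\varsigma^2$.

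We now return to the allocation problem of \cite{Dav26}, with one quantum channel and flat C-band attenuation. From here on, we use the Raman model and let $\mathcal P$ contain all spectra on $W$ with total power at most $P$. With $w$ ranging over probability vectors, define
\begin{equation}
\begin{aligned}
A_{\rm fix}&=\min_j\max_{f\in W}A_j(f),\\
A_{\rm hop}&=\min_w\max_{f\in W}\sum_jw_jA_j(f).
\end{aligned}
\label{eq:lp}
\end{equation}
The second quantity is the value of a linear program, which is finite when the profile is tabulated and linearly interpolated.

\begin{corollary}\label{cor:hop}
Let $m=1$ and $\tau_j=\tau$ for all $j$. Then
\begin{equation}
R^\star=D(\tau,PA_{\rm hop}).
\label{eq:hop}
\end{equation}
This rate is attained by drawing the channel independently in each frame from a minimizer $w$ of Eq.~\eqref{eq:lp}. The best fixed channel guarantees exactly $D(\tau,PA_{\rm fix})$. The same statements hold for arbitrary inputs, with $D$ replaced by the two-way capacity $D_\infty$.
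\end{corollary}

\begin{proof}
Every channel is a noisier version of the quietest one, so $V(x(\mu))=D(\tau,\min_j\nu_j(\mu))$. The minimax theorem gives
\begin{equation*}
\max_{\mu\in\mathcal P}\min_j\nu_j(\mu)
=\min_w\max_{\mu\in\mathcal P}\sum_jw_j\nu_j(\mu)=PA_{\rm hop}.
\end{equation*}
Theorem~\ref{th:main} and the monotonicity of $D$ prove Eq.~\eqref{eq:hop}. Applying the theorem with $J=1$ gives the claim for a fixed channel.

Under independent hopping, place all pairs in a single pool. Its average noise has expectation at most $PA_{\rm hop}$ and variance $O(1/F)$. If this average is below $PA_{\rm hop}$, Bob adds the difference. With probability $1-o(1)$, the pool then has average noise $PA_{\rm hop}+o(1)$. Step 4 applies with one protocol designed for that value. Step 6 extends the argument to arbitrary inputs.
\end{proof}

Hopping therefore guarantees the rate of the best fixed channel at a classical power larger by the factor
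\begin{equation}
\Gamma=A_{\rm fix}/A_{\rm hop}\ge1 .
\end{equation}
If one channel is the quietest for every $f\in W$, then $\Gamma=1$. This covers a tightly controlled source, and proves that the rule of \cite{Dav26} is then optimal among all schedules and protocols.

The optimum can be bracketed explicitly. Let $\nu=PA_{\rm hop}<\tau$, $\bar n=\nu/(1-\tau)$ and $g(y)=(y+1)\log(y+1)-y\log y$. For arbitrary inputs, the thermal-loss bounds of \cite{PGBL09,PLOB17} give
\begin{equation}
0\le R^\star-\Big[\log\frac1{1-\tau}-g(\bar n)\Big]\le\bar n\log\frac1\tau .
\label{eq:bracket}
\end{equation}

To see when hopping helps, consider an idealized valley between two Raman peaks,
\begin{equation}
A_j(f)=A_0\Big[1-v\cos\frac{2\pi(f-f_j-\Omega_0)}{\Lambda}\Big],
\end{equation}
where $0<v<1$ and $f_j$ is the frequency of channel $j$. Let $W$ be an interval of width $u\le\Lambda$ centered at $f_0$. Assume that the grid contains the valley channel $f_0-\Omega_0$ and a channel at distance $\Lambda/2$ from it. The best fixed channel is the valley, with $A_{\rm fix}=A_0[1-v\cos(\pi u/\Lambda)]$.

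If $u\le\Lambda/2$, splitting the power equally between the two edges of $W$ gives every channel noise at least $PA_{\rm fix}$. Hence $\Gamma=1$.

If $u>\Lambda/2$, hopping equally between the two channels above gives average noise $PA_0$ for every $f$. Conversely, two equal lines separated by $\Lambda/2$ give noise $PA_0$ in every channel. Thus $A_{\rm hop}=A_0$, and
\begin{equation}
\Gamma=1+v\,|\cos(\pi u/\Lambda)|>1 .
\end{equation}
The two modes fitted in \cite{CalLink26} are about $3.2$~THz apart. Using this spacing for $\Lambda$ places the transition at a source tolerance of about 9~nm in total width. This figure is only illustrative; a real link requires Eq.~\eqref{eq:lp} with its measured profile.

Finally, the boundary of coexistence has an exact form even when attenuation varies across the band.

\begin{corollary}\label{cor:threshold}
For every $m$, every $E>0$, and also for arbitrary inputs, $R^\star>0$ if and only if
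\begin{equation}
P\,\min_w\max_{f\in W}\sum_jw_j\,\rho_j(f)\,
\frac{1-e^{-(\alpha_o-\alpha_j)L}}{\alpha_o-\alpha_j}<1 .
\label{eq:threshold}
\end{equation}
Here $\alpha_o$ may depend on $f$.
\end{corollary}

\begin{proof}
The term multiplying $w_j$ equals $A_j(f)/\tau_j$. By the minimax theorem, the left-hand side is $\gamma=\max_\mu\min_j\nu_j(\mu)/\tau_j$.

A thermal-loss channel is entanglement breaking exactly when $\nu\ge\tau$ \cite{Hol08}. If $\gamma\ge1$, some steady traffic makes all $J$ channels entanglement breaking, so $R^\star=0$.

If $\gamma<1$, every spectrum leaves a channel with $\nu_j\le\gamma\tau_j$. Theorem~\ref{th:main} gives $R^\star\ge\min_jD(\tau_j,\gamma\tau_j)$. Each of the corresponding pairs has a non-positive partial transpose, because
\begin{equation*}
|\langle\hat a\hat b\rangle|^2-\langle\hat a^\dagger\hat a\rangle\langle\hat b^\dagger\hat b\rangle=E\tau_j(1-\gamma)>0 .
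\end{equation*}
Such Gaussian states are distillable \cite{Gie01}, so the minimum is positive.
\end{proof}

Since the O-band is the lossier band, the fraction in Eq.~\eqref{eq:threshold} is at most $1/(\alpha_o-\alpha_j)$. The power threshold thus stays bounded away from zero at every length. For a single steady channel, the criterion reduces to the known condition $\nu<\tau$ \cite{Mel25}.

\section{Discussion}

The model of \cite{Dav26,CalLink26} predicts mean counts and selects one channel for a given source. Theorem~\ref{th:main} shows that those counts determine the optimal guaranteed rate for all traffic in the Raman model, for any number of quantum channels. Corollary~\ref{cor:hop} replaces the search for a spectral minimum with a linear program, and quantifies what is lost by keeping the channel fixed. The optimizations of \cite{Tho23,Bah18,Zis26,Jha26} correspond to the case of a single known, steady spectrum.

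Several ingredients have precedents. In classical communication, Gaussian noise is the worst power-constrained interference \cite{HuN87}, and feedback allows a transmitter to adapt to an arbitrary channel sequence \cite{LoF13}. Passive mixing was used to prove the extremality of Gaussian states \cite{WGC06} and to symmetrize key-distribution protocols \cite{Lev13}. Distillation from correlated or almost independent copies is studied in \cite{BrE08,Dat26}. Responding to calibrated forecasts is a known technique in online learning \cite{MTY09}. The contribution here is the exact rate in Eq.~\eqref{eq:main} for correlated bosonic noise with online channel selection, together with the resulting allocation rules. The proof needs neither a formula for the steady rate nor its additivity, convexity or continuity.

The results have clear limits. They take the Raman profile as an input and do not improve its experimental fit. They are asymptotic, assume ideal memories and local operations, and neglect retuning time. The steady rate has no known closed form in general, although Eq.~\eqref{eq:bracket} determines it closely at low noise. Equality in Eq.~\eqref{eq:main} relies on the usual description of steady traffic as independent thermal noise; with cross-phase modulation, only the lower bound is proved. The key rates also presume that the channel model and the monitor are trusted.

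Within these limits, a link designer needs the attenuation, the Raman profile, and the power and wavelength tolerances of the transceivers. No statistical model of the classical traffic is required.

\end{document}
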